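# CPS computes weakest preconditions: a short proof without stable coproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kura proved that the continuation-passing (CPS) translation of an effectful, recursive, higher-order program computes its weakest precondition, in every ωCPO-enriched bicartesian closed category with stable coproducts. We give an elementary proof with one logical relation and one induction on terms. The key fact is that related *continuations* of ground type are equal. This needs only distributivity, so the stability hypothesis can be dropped. As a corollary we prove Katsumata's theorem on monad morphisms without stability, a statement that Kura records as a conjecture.

## 1. Introduction

Let $T$ be a strong monad and $\zeta:T\Omega\to\Omega$ an Eilenberg–Moore algebra. The weakest precondition of $f:X\to TY$ for a postcondition $q:Y\to\Omega$ is $\mathrm{wp}[f](q)=\zeta\circ Tq\circ f$ [2]. Kura's main theorem [14, Theorem 6.2] states that

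$$\mathrm{wp}\big[⟦M⟧\big]\big(⟦P⟧\big)=⟦M^\sharp\,(\lambda x.P)⟧ \tag{1}$$

for every program $\Gamma\vdash M:\rho$ with ground context and result type, and every postcondition $x:\rho\vdash P:\mathbf{Prop}$. Here $M^\sharp$ is the CPS translation. Subterms of $M$ may have any type. The theorem assumes that coproducts are *stable*: pullbacks along coproduct injections exist and again form coproducts.

### Previous results

Special cases for closed programs were proved by Kobayashi, Tsukada and Watanabe for event sequences [13], and by Avanzini, Barthe and Dal Lago for expected cost [3]. The only proof of the general theorem that I know is Kura's [14, Appendices D and E]. It has two steps.

1. It compares the semantics in $T$ with an intermediate semantics in the continuation monad. This uses Katsumata's theorem on monad morphisms [12, Theorem 12], which rests on $\top\top$-lifting in a fibration of presheaf relations. Kura finds an error in that proof's treatment of coproducts. The repair passes to a reflective subcategory of $\top\top$-closed relations [11] and shows that the lifted monad restricts to it. It then uses stability to show that the value relation at ground types is equality.
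2. It identifies the intermediate semantics with that of $M^\sharp$, following [7]. This takes a type-indexed family of isomorphisms and a further induction on terms.

The later work [4] extends the fibrational method to call-by-push-value.

### What is new

We prove (1) directly, **without stability** and for every semantic postcondition. The proof uses no intermediate semantics, fibration, lifted monad, closure operator or family of isomorphisms. It assumes only the λ-calculus of a bicartesian closed category, the laws of a strong monad and its algebras, and Kleene's construction of least fixed points. The whole proof is Section 3.

The simplification comes from changing what is proved at ground types. Kura shows that every *value* $\Delta\to X+Y$ is related to itself. This requires enlarging the relation at sums by a closure operator and splitting $\Delta$ by pullback. We keep the naive relation at sums and show that related *continuations* $\Delta\times(X+Y)\to\Omega$ are equal. Their domain already splits, by distributivity. This one fact handles constants, effects and the free variables of $M$.

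### Credit for the ingredients

Relating direct and continuation semantics by a logical relation goes back to Reynolds [16]; see also Filinski [6]. Our relation varies with a context, as in [10], and tests computations against related continuations, as in [12, 15]. Splitting a fresh variable into cases under a continuation is familiar from normalisation by evaluation [1, 5, 8]. The first-order connection between weakest preconditions and continuations is in Jensen [9].

## 2. Setting and statement

The setting is that of [14]. The appendix records three points of presentation.

### The model

Let $\mathbb C$ be a bicartesian closed category whose hom-sets are ωcpos, with composition, pairing, copairing and currying continuous. Let $T$ be a strong monad on $\mathbb C$, with unit $\eta$ and multiplication $\mathrm{mult}$.

We assume that $T$ is *pseudo-lifting*. This means that there is $\bot_0:1\to T0$ whose image $\bot:1\to TX$ under $T(0\to X)$ is least in $\mathbb C(1,TX)$, for every $X$. Fix an Eilenberg–Moore algebra $\zeta:T\Omega\to\Omega$.

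### Notation

We write morphisms in the simply typed λ-calculus of $\mathbb C$.

A *stage* $\Delta$ is a finite list of variables ranging over objects, and we identify it with the product of those objects. An *element* of $X$ at stage $\Delta$ is a morphism $\Delta\to X$. A *later* stage adds zero or more fresh variables, and elements are carried to it by projection. Equality and order of elements are those of morphisms. Applying a fixed morphism to elements is continuous in those elements, and so is passing to a later stage.

The strength lets $T$ act on elements $k$ of $X\Rightarrow A$, by $Tk\,t=T\mathrm{ev}(\mathrm{st}(k,t))$. For an algebra $(A,\alpha)$ and an element $t$ of $TX$, put

$$t\triangleright k=\alpha(Tk\,t).$$

For a free algebra $A=TY$ this is monadic bind, which we write $t\star k$.

### Programs

Types are built from base types using $1,\times,0,+,\to$. *Ground* types contain no $\to$. Each base type is assigned an object. Each constant is assigned a morphism $c:⟦\gamma⟧\to⟦\gamma'⟧$ and each effect a morphism $o:⟦\gamma⟧\to T⟦\gamma'⟧$, where $\gamma,\gamma'$ are ground types depending on the symbol.

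A type $\rho$ has a direct interpretation $⟦\rho⟧$ and a CPS interpretation $\rho^\sharp$. Both use the given base objects and the products and coproducts of $\mathbb C$, so they agree on ground types. At function types,

$$⟦\rho\to\tau⟧=⟦\rho⟧\Rightarrow T⟦\tau⟧,\qquad (\rho\to\tau)^\sharp=\big(\rho^\sharp\times(\tau^\sharp\Rightarrow\Omega)\big)\Rightarrow\Omega .$$

We treat a context $\Gamma$ as the product of its types.

Kura's target language is interpreted in the λ-calculus of $\mathbb C$ by reading $\mathbf{Prop}$ as $\Omega$, the modal operator $o(k,m)$ as $o\,m\triangleright k$, and recursion as a least fixed point. From now on $M^\sharp$ means the denotation of the translated term.

The table lists the terms $\Gamma\vdash M:\rho$. It defines the element $⟦M⟧$ of $T⟦\rho⟧$, with variables ranging over $⟦\Gamma⟧$. It also defines the element $M^\sharp$ of $(\rho^\sharp\Rightarrow\Omega)\Rightarrow\Omega$, with variables ranging over $\Gamma^\sharp$.

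| $M$ | $⟦M⟧$ | $M^\sharp\,k$ |
|---|---|---|
| $x$ | $\eta\,x$ | $k\,x$ |
| $()$ | $\eta\,()$ | $k\,()$ |
| $u\,N$ | $⟦N⟧\star\lambda m.\,\eta(u\,m)$ | $N^\sharp(\lambda m.\,k(u\,m))$ |
| $\mathbf{gen}_o\,N$ | $⟦N⟧\star\lambda m.\,o\,m$ | $N^\sharp(\lambda m.\,o\,m\triangleright k)$ |
| $(N_1,N_2)$ | $⟦N_1⟧\star\lambda m.\,⟦N_2⟧\star\lambda n.\,\eta(m,n)$ | $N_1^\sharp(\lambda m.\,N_2^\sharp(\lambda n.\,k(m,n)))$ |
| $\delta(N,(x_i.N_i)_i)$ | $⟦N⟧\star\lambda m.\,\delta(m,(x_i.⟦N_i⟧)_i)$ | $N^\sharp(\lambda m.\,\delta(m,(x_i.N_i^\sharp k)_i))$ |
| $N_1\,N_2$ | $⟦N_1⟧\star\lambda m.\,⟦N_2⟧\star\lambda n.\,m\,n$ | $N_1^\sharp(\lambda m.\,N_2^\sharp(\lambda n.\,m(n,k)))$ |
| $\lambda x.N$ | $\eta(\lambda x.⟦N⟧)$ | $k(\lambda(x,h).\,N^\sharp h)$ |
| $\mu f.N$ | $\eta(\mathrm{lfp}\,F)$ | $k(\mathrm{lfp}\,F')$ |

Here $u$ is a constant $c$, a projection $\pi_i$ or an injection $\iota_i$. Case analysis $\delta$ has no branches at type $0$ and two at a sum type. In the last row, $f$ and $N$ have the same function type, and

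$$F f=\lambda x.\,⟦N⟧\star\lambda m.\,m\,x,\qquad F'f=\lambda z.\,N^\sharp(\lambda m.\,m\,z).$$

The least fixed points exist by Section 3.1. We write $[e]$ for substitution of an environment $e$ for the variables of $\Gamma$.

**Theorem.** *Let $\Gamma\vdash M:\rho$, with $\Gamma$ and $\rho$ ground. For every morphism $q:⟦\rho⟧\to\Omega$,*

$$\zeta\circ Tq\circ⟦M⟧\;=\;M^\sharp\,q\;:\;⟦\Gamma⟧\to\Omega .$$

*If $M$ contains no $\mu$, the order on $\mathbb C$ and the pseudo-lifting assumption are not needed.*

Taking $q=⟦P⟧$ gives (1).

## 3. Proof

### 3.1 Weakest preconditions obey the CPS equations

**Lemma 1.** *For every algebra $(A,\alpha)$, at every stage:*

- (a) $\eta\,v\triangleright k=k\,v$;
- (b) $(t\star f)\triangleright k=t\triangleright\lambda x.(f\,x\triangleright k)$;
- (c) $\bot\triangleright k$ *is the least element of $A$.*

*Proof.* For (a), $\alpha(Tk(\eta\,v))=\alpha(\eta(k\,v))=k\,v$. For (b),

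$$\alpha\big(Tk(\mathrm{mult}(Tf\,t))\big)=\alpha\big(\mathrm{mult}(T(Tk\circ f)\,t)\big)=\alpha\big(T(\alpha\circ Tk\circ f)\,t\big).$$

For (c), at each stage there is only one function $?$ from $0$ to $A$. So $\bot\triangleright k=\bot_0\triangleright{?}$ does not depend on $k$ or on its domain. Given an element $a$ of $A$ at stage $\Delta$, let $z$ be the tuple of variables of $\Delta$, and choose $k=\lambda g.\,g\,z$, with domain $\Delta\Rightarrow A$. Since $\lambda z.a$ is closed, $\bot\le\eta(\lambda z.a)$. Hence $\bot\triangleright k\le\eta(\lambda z.a)\triangleright k=a$. ∎

By (c) with $A=TY$ and $k=\eta$, the element $\bot$ of $TY$ is least at every stage. By (c) with $A=\Omega$, there is a closed element $\bot_\Omega$, least at every stage, such that

$$\bot\triangleright h=\bot_\Omega\quad\text{for every }h. \tag{2}$$

Currying is monotone and onto, so $\lambda x.\bot$ and $\lambda z.\bot_\Omega$ are least too. Kleene's construction therefore gives

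$$\mathrm{lfp}\,F=\sup_n F^n(\lambda x.\bot),\qquad \mathrm{lfp}\,F'=\sup_n F'^{\,n}(\lambda z.\bot_\Omega). \tag{3}$$

These formulas commute with substitution, because composition is continuous.

For a program $M$ and an element $f$ of $⟦\rho\to\tau⟧$, use the algebra $\Omega$ to define

$$M^\flat\,k=⟦M⟧\triangleright k,\qquad f^\circ(v,h)=f\,v\triangleright h .$$

Thus $M^\flat q$ is the weakest precondition in the theorem.

**Lemma 2.** *The first six equations for $M^\sharp k$ hold with $\flat$ in place of $\sharp$. The last three become*

$$\begin{aligned}
(N_1N_2)^\flat k&=N_1^\flat(\lambda m.\,N_2^\flat(\lambda n.\,m^\circ(n,k))),\\
(\lambda x.N)^\flat k&=k\,g,\quad\text{where } g^\circ=\lambda(x,h).\,N^\flat h,\\
(\mu f.N)^\flat k&=k(\mathrm{lfp}\,F),\quad\text{where } (Ff)^\circ=\lambda z.\,N^\flat(\lambda m.\,m^\circ z).
\end{aligned}$$

*Proof.* Apply $(-)\triangleright k$ to the middle column of the table and rewrite with Lemma 1(a) and (b). In the $\delta$ row, also move $(-)\triangleright k$ into the branches. In the $\lambda$ row, $g=\lambda x.⟦N⟧$. The formula for $(Ff)^\circ$ is an instance of (b). ∎

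So $\flat$ and $\sharp$ differ only in how they represent functions. We now relate the two representations.

### 3.2 The relation

At each stage, and by induction on $\rho$, we define two relations:

- $\sim_\rho$, between *values* in $⟦\rho⟧$ and in $\rho^\sharp$;
- $\approx_\rho$, between *continuations* in $⟦\rho⟧\Rightarrow\Omega$ and in $\rho^\sharp\Rightarrow\Omega$.

For continuations,

$$k\approx_\rho k'\iff k\,v=k'v'\ \text{ whenever } v\sim_\rho v' \text{ at a later stage.}$$

For values:

- At a base type or $1$, $v\sim v'$ iff $v=v'$.
- At a product, $v\sim v'$ iff $\pi_1v\sim\pi_1v'$ and $\pi_2v\sim\pi_2v'$.
- At $0$, no values are related.
- At a sum, $v\sim v'$ iff $v=\iota_iw$ and $v'=\iota_iw'$ for some $i$ and some $w\sim w'$.
- At $\rho\to\tau$, $f\sim f'$ iff $f^\circ(v,h)=f'(v',h')$ whenever $v\sim_\rho v'$ and $h\approx_\tau h'$ at a later stage.

By construction, related elements remain related at later stages.

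**Lemma 3 (key lemma).** *Let $\gamma$ be ground. Then $v\sim_\gamma v'$ implies $v=v'$, and*

$$k\approx_\gamma k'\iff k=k'.$$

*Proof.* The first claim is immediate from the first four clauses, and it gives $k\approx_\gamma k$.

Conversely, suppose $k\approx_\gamma k'$ at stage $\Delta$. A *pattern* is a value built from distinct fresh variables of base type using $()$, pairing and injections. Up to renaming, $\gamma$ has finitely many patterns $p_j:G_j\to⟦\gamma⟧$, where $G_j$ lists the variables of $p_j$. Distributing products over sums shows that $⟦\gamma⟧$ is the coproduct of the $G_j$, with injections $p_j$. The family may be empty.

By definition, $p_j\sim p_j$ at the later stage $\Delta,G_j$. So $k\,p_j=k'p_j$ for every $j$. The functor $\Delta\times(-)$ has a right adjoint, so the maps $\Delta\times p_j$ are again the injections of a coproduct. The uncurried forms of $k$ and $k'$ agree on each of them. Hence $k=k'$. ∎

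### 3.3 The induction

**Lemma 4.** *Let $\Gamma\vdash M:\rho$ be any program. At every stage, if $e\sim_\Gamma e'$ and $k\approx_\rho k'$, then*

$$M^\flat[e]\,k=M^\sharp[e']\,k'.$$

*Proof.* We use induction on $M$, for all stages at once, comparing Lemma 2 with the table.

Suppose the two sides have the forms $N^\flat[e](\lambda m.B)$ and $N^\sharp[e'](\lambda m'.B')$ for a subterm $N$. By the induction hypothesis and the definition of $\approx$, it suffices to prove $B=B'$ for values $m\sim m'$ at a later stage. All earlier relations still hold there. We make this reduction once for $uN$, $\mathbf{gen}_oN$ and $\delta$, and twice for pairs and applications, where it also supplies $n\sim n'$. The following cases remain.

**Variables, unit, pairs, projections and injections.** The two sides are $k\,v$ and $k'v'$ with $v\sim v'$, so they are equal.

**Constants and effects.** We need $k(c\,m)=k'(c\,m')$ or $o\,m\triangleright k=o\,m'\triangleright k'$. The argument and result types are ground, so Lemma 3 gives $m=m'$ and $k=k'$.

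**Case analysis.** At type $0$ there is no pair $m\sim m'$ to consider. At a sum, $m=\iota_iw$ and $m'=\iota_iw'$ with $w\sim w'$. The two sides reduce to $N_i^\flat[e,w]\,k$ and $N_i^\sharp[e',w']\,k'$, which are equal by induction.

**Application.** We need $m^\circ(n,k)=m'(n',k')$. This holds by the definition of $m\sim m'$.

**Abstraction.** It suffices to relate the functions passed to $k$ and $k'$. This asks that $N^\flat[e,v]\,h=N^\sharp[e',v']\,h'$ for $v\sim v'$ and $h\approx h'$ at a later stage, which is the induction hypothesis.

**Recursion.** Take $F$ and $F'$ in the environments $e$ and $e'$. It suffices to prove $\mathrm{lfp}\,F\sim\mathrm{lfp}\,F'$. By (2), $\lambda x.\bot\sim\lambda z.\bot_\Omega$.

Suppose $g\sim g'$, and let $v\sim v'$ and $h\approx h'$ at a later stage. The definition of $\sim$ at function types gives

$$\lambda m.\,m^\circ(v,h)\;\approx\;\lambda m'.\,m'(v',h').$$

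So, by the induction hypothesis for $N$,

$$(Fg)^\circ(v,h)=N^\flat[e,g]\big(\lambda m.\,m^\circ(v,h)\big)=N^\sharp[e',g']\big(\lambda m'.\,m'(v',h')\big)=(F'g')(v',h').$$

Thus $Fg\sim F'g'$, and the $n$-th iterates in (3) are related for every $n$. For fixed $v,h,v',h'$, the two sides of $g^\circ(v,h)=g'(v',h')$ are continuous in $g$ and $g'$. Hence the suprema are related. ∎

### 3.4 Proof of the theorem

Since $\rho$ is ground, $q\approx_\rho q$ by Lemma 3. Lemma 4 then says that, at the empty stage,

$$\lambda e.\,M^\flat[e]\,q\;\approx_\Gamma\;\lambda e.\,M^\sharp[e]\,q .$$

Since $\Gamma$ is ground, these two functions are equal by Lemma 3. This is the required equation. The order and $\bot$ were used only for $\mu$. ∎

## 4. Two complements

### Monad morphisms

The first step of Kura's proof now follows from our theorem, without stability. For recursion-free terms and base types, the next result is the statement of [12, Theorem 12]. Kura restates it as a conjecture and proves it for stable categories [14, Appendix D].

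**Corollary.** *Let $\phi:T\to S$ be a morphism of strong monads on a bicartesian closed category. Interpret each effect in $S$ by $\phi\circ o$. Then every recursion-free program $\Gamma\vdash M:\rho$ with $\Gamma$ and $\rho$ ground satisfies*

$$\phi\circ⟦M⟧_T=⟦M⟧_S .$$

*The same holds with recursion if the category is ωCPO-enriched as in Section 2 and both monads are pseudo-lifting.*

*Proof.* Take $\Omega=S⟦\rho⟧$. It is an $S$-algebra under $\mathrm{mult}^S$ and a $T$-algebra under $\mathrm{mult}^S\circ\phi$. Since $\phi$ is natural and respects strength,

$$t\triangleright_T k=\phi\,t\triangleright_S k=\phi\,t\star_S k.$$

So the right column of the table defines the same $M^\sharp$ for both monads. Apply the theorem to each, with $q=\eta^S$:

$$\phi\circ⟦M⟧_T=M^\sharp\,\eta^S=⟦M⟧_S.\qquad∎$$

### Dropping stability is a proper generalisation

Consider the full subcategory of ωCPO whose objects are finite or uncountable. It is closed under finite products, finite coproducts and lifting.

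It is also closed under exponentials $X\Rightarrow Y$. The only non-obvious case has $X$ uncountable and $Y$ finite.

- If $Y$ contains $y<y'$, each $x\in X$ gives a different continuous map, sending the elements $\le x$ to $y$ and the rest to $y'$.
- If $Y$ is discrete, there are $|Y|^\kappa$ continuous maps, where $\kappa$ is the number of connected components of $X$. This number is finite or uncountable.

So this category, with the lifting monad, satisfies our hypotheses. It is not stable. Take $\mathbb R$ discrete, and let $\chi:\mathbb R\to1+1$ send exactly $\mathbb N$ to the first summand. A pullback of $\iota_1$ along $\chi$ would have a countably infinite set of points, and the category has no such object.

## Appendix: agreement with the definitions in [14]

**The clause for $\mu$.** The main text of [14] writes $⟦\mu f.N⟧=⟦N⟧^\dagger$, suppressing the coercions between $T⟦\rho\to\tau⟧$ and the algebra $⟦\rho\to\tau⟧$. Our table shows them: they are the algebra map $t\mapsto\lambda x.\,t\star\lambda m.\,m\,x$ and the unit $\eta$. When $N$ is an abstraction, this gives exactly the semantics of $\mathbf{let\ rec}$ in [14, Appendix A].

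**The clause for let rec.** The term $\mathbf{let\ rec}\ f\,x=M\ \mathbf{in}\ N$ abbreviates $(\lambda f.N)(\mu f.\lambda x.M)$. By $\beta\eta$-conversion, our table translates it to $N^\sharp$ with $f$ replaced by $\mathrm{lfp}(f\mapsto\lambda(x,h).M^\sharp h)$. This is the separate CPS clause listed in [14].

**The operator $\dagger$.** It is described in [14] both as the least fixed point and as the parameterised uniform extension of the operator $G\mapsto\sup_nG^n\bot$ on maps $G:TX\to TX$. The two descriptions agree. Given an algebra $A$ and a morphism $E:\Delta\times A\to A$, put

$$X=\Delta\Rightarrow A,\qquad h(z,t)=t\triangleright\lambda g.\,g\,z,\qquad G\,t=\eta\big(\lambda z.\,E(z,h(z,t))\big).$$

By Lemma 1(a) and (b), $h$ is an algebra map in $t$ and $h(z,Gt)=E(z,h(z,t))$. Uniformity says precisely that such an $h$ preserves the chosen fixed points. Thus $E^\dagger z=h(z,\sup_nG^n\bot)$. By continuity and Lemma 1(c), this is the Kleene least fixed point of $E(z,-)$.
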